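\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\tf}{tf}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Largest triangle-free subgraphs]{Largest triangle-free subgraphs of graphs\\ with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H os asked in which graphs a maximum cut is as large as every triangle-free subgraph.
Balogh, Keevash, and Sudakov showed that minimum degree $0.791n$ suffices for large $n$-vertex graphs,
and they conjectured that the correct constant is $3/4$. We prove this conjecture in an exact form:
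every $n$-vertex graph with minimum degree at least $3n/4$ has a largest triangle-free subgraph which is bipartite.
The constant cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. We write $\mc(G)$ for the largest number of edges in a bipartite subgraph of $G$
and $\tf(G)$ for the largest number of edges in a triangle-free subgraph. A \emph{blow-up} of a graph arises by
replacing its vertices with non-empty independent sets and its edges with complete bipartite graphs.
A triangle-free graph is \emph{edge-maximal} if every additional edge creates a triangle.
For a real number $z$ we put $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$.

Every graph satisfies $\tf(G)\ge\mc(G)$, and Mantel's theorem says that equality holds for complete graphs.
Erd\H os~\cite{Er} asked for other conditions which force equality. Bondy, Shen, Thomass\'e, and Thomassen~\cite{BSTT}
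showed that a minimum degree condition does so. Let $\varrho$ be the least number such that every $n$-vertex graph
with $\delta(G)\ge(\varrho+o(1))n$ satisfies $\tf(G)=\mc(G)$. They proved $0.675\le\varrho\le0.85$.
To our knowledge, the best bounds so far are those of~\cite{BKS}.

\begin{theorem}[Balogh, Keevash \& Sudakov]\label{thm:BKS}
We have $3/4\le\varrho<0.791$. \qed
\end{theorem}

In the same paper it was conjectured that $\varrho=3/4$. We confirm this, and no error term is needed.

\begin{theorem}\label{thm:main}
Every $n$-vertex graph $G$ with $\delta(G)\ge 3n/4$ satisfies $\tf(G)=\mc(G)$.
\end{theorem}

The following example from~\cite{BKS} shows that the constant is optimal. Arrange five cliques of order $n/5$ cyclically,
join consecutive cliques completely, and insert each remaining edge with probability $\vartheta<3/8$.
With high probability the minimum degree is $(3+2\vartheta+o(1))n/5$, and every cut is smaller than the blow-up of $C_5$
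formed by the edges between consecutive cliques.

Our starting point is the principle behind the work of Messuti and Schacht~\cite{MS} on graphs of given odd girth:
one passes to an edge-maximal supergraph, which the degree condition forces to be a complete blow-up.
In our problem this step costs nothing, even when the new edges are missing from $G$, because each of them raises
$\mc(G)$ by at most one. Afterwards the non-edges of $G$ are confined to prescribed pairs of vertex classes, and
we can count them against the minimum degree.

A random cut of $G$ has at least $3n^2/16$ edges on average. So the critical average degree of a triangle-free subgraph is $3n/8$,
which is the threshold in the case $k=2$ of~\cite{MS}, due to H\"aggkvist~\cite{Ha}. Passing from average to minimum degree
requires more room, and we take the blow-up from the theorem of Brandt and Thomass\'e~\cite{BT}.
The plan of discarding vertices of small degree and applying such a structure theorem comes from~\cite{BKS}.
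Cuts built from the neighbourhoods of two adjacent vertices go back to Erd\H os, Faudree, Pach, and Spencer~\cite{EFPS}.
The new ingredients are the pairs of cuts in Lemma~\ref{lem:pairs} and the way they are averaged in Claim~\ref{claim:avg}.

\section{Blow-ups and their cuts}\label{sec:cuts}

For $i\ge1$ the \emph{Andr\'asfai graph} $\Gamma_i$ has vertex set $\ZZ_{3i-1}$, and two vertices are adjacent if their
difference lies in $\{i,\dots,2i-1\}$. For $i\ge2$ the graph $\Upsilon_i$ consists of $\Gamma_i$, a hexagon $avcubw$,
an edge $xy$, and the following edges. We join $x$ to $a,b,c$ and $y$ to $u,v,w$. Moreover, we join $a$ and $u$ to
$0,\dots,i-1$, we join $b$ and $v$ to $i,\dots,2i-1$, and we join $c$ and $w$ to $2i,\dots,3i-2$.
A \emph{Vega graph} arises from some $\Upsilon_i$ by deleting a possibly empty subset of $\{y,2i-1\}$.
The following result is from~\cite{BT}; another proof was given by \L uczak, Polcyn, and Reiher~\cite{LPR}.

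\begin{theorem}[Brandt \& Thomass\'e]\label{thm:BT}
Every edge-maximal triangle-free graph $H$ with $\delta(H)>|V(H)|/3$ is a blow-up of an Andr\'asfai graph or of a Vega graph. \qed
\end{theorem}

In this section we show that the second outcome is harmless and construct the cuts needed for the first.

\subsection{Vega graphs}

\begin{lemma}\label{lem:vega}
If $H$ is a blow-up of a Vega graph with $\delta(H)>|V(H)|/3$, then $e(H)\le\frac3{16}|V(H)|^2$.
\end{lemma}

\begin{proof}
Suppose that the class of a vertex $z$ has size $\omega_z|V(H)|$ and that its members have degree $(\frac13+\eta_z)|V(H)|$.
For deleted vertices set $\omega_z=0$. We have to show $\sum_z\omega_z\eta_z\le1/24$.

As in~\cite{BT}, put $\rho_x=\rho_0=\rho_{i-1}=2$, $\rho_v=\rho_w=3i-4$, $\rho_u=\rho_b=\rho_c=3i-3$, $\rho_a=3i-2$,
$\rho_y=\rho_{2i-1}=0$, and $\rho_z=3$ for the other vertices of $\Gamma_i$. These numbers sum to $27i-25$.
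Their sum over the neighbourhood of $y$ or of $2i-1$ is $9i-9$, and over any other neighbourhood it is $9i-8$. Double counting gives
\begin{equation}\label{eq:vega}
 \sum_z\rho_z\eta_z+\omega_y+\omega_{2i-1}=\tfrac13 .
\end{equation}

Since the graph is not bipartite, for every $z$ some edge has no end adjacent to $z$. Adding the degrees of its ends
yields $\omega_z<1/3$. Similarly, if a pentagon contains no neighbour of $z$, then $5/3<2(1-\omega_z)$, that is, $\omega_z<1/6$.
For $z=x,0,i-1,v,w$ such pentagons are, in this order,
\[
 (u,0,i,2i,i-1),\quad (x,b,w,2i,c),\quad (x,b,i,v,c),\quad (u,b,w,2i,i-1),\quad (u,c,v,i,0).
\]
Thus $\omega_z\le\rho_z/8$ whenever $\rho_z>0$, and even $\omega_z+\frac1{12}\le\rho_z/8$ for $z\in\{x,0\}$.

Two automorphisms of $\Upsilon_i$ are $(x\,y)(a\,u)(b\,v)(c\,w)$ and the map $j\mapsto2i-1-j$ combined with $(a\,b)(u\,v)$.
Hence we may assume $\eta_y\le\eta_x$ if $y$ is present, and $\eta_{2i-1}\le\eta_0$ if $2i-1$ is present.
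By~\eqref{eq:vega} we have $\eta_x\le1/6$, and so
$\omega_y\eta_y\le\omega_y(\frac18+\frac14\eta_x)\le\frac18\omega_y+\frac1{12}\eta_x$.
The same holds for $2i-1$ and $0$. Therefore $\sum_z\omega_z\eta_z$ is at most one eighth of the left side of~\eqref{eq:vega}.
\end{proof}

\subsection{Andr\'asfai graphs}

\begin{definition}[core]
Let $G=(V,E)$ be an $n$-vertex graph with $\delta(G)\ge3n/4$. A subgraph $H$ with vertex set $W$ is a \emph{core} of $G$ if
it is a blow-up of some $\Gamma_i$ with $i\ge2$, it satisfies $\delta(H)>|W|/3$, and every vertex outside $W$ has
at most $(|W|+1)/3$ neighbours in each independent set of $H$.
\end{definition}

Fix such a pair $G$, $H$ and put $N=3i-1$, $\nu=|W|/n$, and $c=1-\nu$. After multiplying the labels by $3$, the classes $V_j$,
$j\in\ZZ_N$, are labelled so that the neighbourhood of $V_j$ in $H$ is $N_j=V_{j+1}\cup V_{j+4}\cup\dots\cup V_{j+N-1}$. Define
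\[
 w_j=3|N_j|/n-\nu>0,\qquad A_j=w_{j-1}+w_j+w_{j+1},\qquad Q=\sum_jw_jA_j .
\]
The sets $N_{j-1}$, $N_j$, $N_{j+1}$ cover $V_j$ twice and the rest of $W$ once. Consequently,
\begin{equation}\label{eq:coord}
 |V_j|=\frac{A_j}3\,n,\qquad \sum_jw_j=\nu,\qquad e(H)+\frac{n^2-|W|^2}6=\frac{3+Q}{18}\,n^2 .
\end{equation}
The set $C_j=W\setminus(N_j\cup N_{j+1})=V_{j+3}\cup V_{j+6}\cup\dots\cup V_{j+N-2}$ is independent in $H$ and has
$(\nu-w_j-w_{j+1})n/3$ elements. In view of~\eqref{eq:coord} we measure the maximum cut by
\[
 \beta=18\mc(G)/n^2-3+5/n ,
\]
and our goal is $\beta\ge Q$. Let $\varphi(y)=\frac34y-\frac12y^2$ for $y\le\frac34$ and $\varphi(y)=\frac9{32}$ for $y\ge\frac34$.

\begin{lemma}\label{lem:bip}
For every $j$, with $R=\nu-w_j-w_{j+1}$ and $Z=R-w_{j-1}-w_{j+2}$, we have
\begin{enumerate}
\item $\beta\ge\frac38$,
\item $\beta\ge\frac32A_j-\frac34+\varphi(\nu-w_{j-1}-w_{j+1})$,
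\item $\beta\ge Q+c\,(\frac32\nu-\frac34-R)+R\,(\frac14-\frac12R-2Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X,Y\subseteq V$ be disjoint and let $\xi n$ be the number of other vertices. These meet at least $(\frac34\xi-\frac12\xi^2)n^2$ edges.
Distributing them at random shows
\begin{equation}\label{eq:bip}
 \mc(G)\ge e_G(X,Y)+(\tfrac38\xi-\tfrac14\xi^2)n^2 .
\end{equation}
The choice $X=Y=\varnothing$ gives (i). For (ii) take $X=V_j$ and a set $Y\subseteq N_j$ of size $(A_j+y)n/3$.
Then~\eqref{eq:bip} reads $\beta-5/n\ge\frac32A_j-\frac34+\frac34y-\frac12y^2$. The choice $Y=N_j$ corresponds to
$y=\nu-w_{j-1}-w_{j+1}$. If this exceeds $3/4$, we choose $y$ within $3/n$ of $3/4$ instead.

For (iii) take $X=N_j$ and $Y=N_{j+1}$, so that $\xi=c+R/3$. The number of edges of $H$ meeting $C_j$ is
$\frac19n^2\sum A_k(\nu+w_k)$, summed over the classes $V_k\subseteq C_j$. Here $\sum A_k=R$ and $w_k\le Z$.
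Thus $e_G(X,Y)\ge e(H)-\frac19R(\nu+Z)n^2$, and (iii) follows from~\eqref{eq:coord} and~\eqref{eq:bip}.
\end{proof}

The next lemma uses that the blow-up is complete. Put $\sigma_j=w_{j+1}-w_j$ and
\[
 K_j=\tfrac38(w_{j-1}+3w_j+3w_{j+1}+w_{j+2}),\qquad T_j=K_j-\tfrac14(\sigma_{j-1}^2+\sigma_{j+1}^2).
\]

\begin{lemma}\label{lem:pairs}
Let $\pi$ be a probability distribution on $\ZZ_N$ and $\mu=\max_k(\pi_{k-1}+\pi_k)$. Then
\begin{enumerate}
\item $\beta\ge\sum_j\pi_jT_j+\frac38c-\frac98c\mu$,
\item $\beta\ge T_j-\frac34c+\frac32cw_{j-2}$ for every $j$,
\item $\beta\ge\frac12(T_{j-1}+T_j)-\frac34c+\frac34cw_j$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in V$ the set $\overline N(z)=V\setminus N_G(z)$ contains $z$ and has at most $n/4$ elements.
Given $f\colon V\to\{-1,0,1\}$, split $V$ according to the sign of $f$, placing the zeros at random. The expected size of this cut is
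\[
 \frac14\Big(n^2-\Big(\sum_zf(z)\Big)^2\Big)-\frac14\sum_z\sum_{z'\in\overline N(z)}\big(1-f(z)f(z')\big).
\]
For each $j$ we use the functions $f=1_{N_{j-1}}-1_{N_j}$ and $f'=1_{N_{j+1}}-1_{N_{j+2}}$, which vanish outside $W$,
together with a function $y_j$ on $W$:
\[
\begin{array}{c|ccccc}
 &V_j&V_{j+1}&C_j&N_{j+1}\setminus V_j&N_j\setminus V_{j+1}\\\hline
 f&1&-1&1&0&-1\\
 f'&1&-1&-1&1&0\\
 y_j&0&0&1/2&1/4&1/4
\end{array}
\]
For $z,z'\in W$ the table shows $\frac14(2-f(z)f(z')-f'(z)f'(z'))\le y_j(z)+y_j(z')$, unless the pair lies between $V_j$ and $N_j$
or between $V_{j+1}$ and $N_{j+1}$. All these exceptional pairs are edges of $H$. Moreover, the sums of $f$, $f'$, and $y_j$ are
$-\sigma_{j-1}n/3$, $-\sigma_{j+1}n/3$, and $(\frac13\nu-\frac29K_j)n$.

Choose $j$ according to $\pi$ and then $f$ or $f'$ with equal probability. Let $y=\sum_j\pi_jy_j$ and let $y_*\in[0,\frac14]$ be a lower bound for $y$.
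Charge each non-adjacent pair inside $W$ to its ends according to $y$. A non-adjacent pair with $z'\in W$ and $z\notin W$ costs $1/2$,
of which we charge $y(z')$ to $z'$ and the rest to $z$. Pairs outside $W$ are charged equally to their ends. Then $z'\in W$ pays at most $y(z')n/4$,
and $z\notin W$ pays at most $(\frac12-y_*)\frac n4-\sum_{z'\in\overline N(z)\cap W}(y(z')-y_*)$. Hence
\[
 \beta-\frac5n\ge\sum_j\pi_jT_j-\frac34c+\frac92cy_*+\frac{18}{n^2}\sum_{z\notin W}\ \sum_{z'\in\overline N(z)\cap W}\big(y(z')-y_*\big).
\]
Taking $y_*=(1-\mu)/4$ proves (i).

Now take $y_*=0$. By the definition of a core, every $z\notin W$ has at least $(w_kn-1)/3$ non-neighbours in $N_k$.
So if $y\ge\eta$ on $N_k$, then the last term is at least $6c\eta(w_k-1/n)$. For (ii) let $\pi_j=1$, $k=j-2$, and $\eta=1/4$.
For (iii) let $\pi_{j-1}=\pi_j=1/2$, $k=j$, and $\eta=1/8$.
\end{proof}

\section{Forbidden configurations}\label{sec:forb}

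Throughout this section $H$ is a core of $G$ and we assume
\[
 \beta<Q .
\]
In particular, $\nu^2\ge Q>3/8$. We show that certain concentrations of the weights $w_j$ cannot occur.
Several times we bound a concave function on a polygon by its values at the corners. Such values are rounded down.

\begin{lemma}\label{lem:c}
We have $c\le0.32$.
\end{lemma}

\begin{proof}
Suppose $\nu<0.68$. We may assume that $g=w_0+w_1$ is the largest sum of two consecutive weights.
Then $Q\le\frac34\sum_j(w_j+w_{j+1})^2\le\frac32\nu g$, whence $g>1/(4\nu)>\nu/2$.
Take $R$ and $Z$ from Lemma~\ref{lem:bip} for $j=0$ and put $y=R-Z=w_{-1}+w_2$. Since $w_{-1}\le w_1$ and $w_2\le w_0$,
\begin{equation}\label{eq:loss}
 \nu^2-\tfrac38>\nu^2-Q\ge2(w_{-1}w_1+w_0w_2+w_{-1}w_2)+2gZ\ge\tfrac32y^2+2gZ .
\end{equation}
As $g\ge R$, the right side is at least $\frac43R^2+\frac16(y-2Z)^2$. So
$R^2\le\frac34(\nu^2-\frac38)\le(\frac32\nu-\frac34)^2$.
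Lemma~\ref{lem:bip}\,(iii) now forces $\frac12R+2Z>\frac14$, that is, $Z>0.1-0.2y$. As $g\ge Z$, this gives
$gZ\ge(\nu-0.1-0.8y)(0.1-0.2y)$. We insert this into~\eqref{eq:loss}. The resulting inequality remains true when $\nu$ is raised to $0.68$,
and then it reads $1.82y^2-0.392y+0.0286<0$. This has no real solution.
\end{proof}

When studying one index, we rotate and reflect $\ZZ_N$ so that the index is $0$ and $w_{-1}\le w_1$. We then write
\begin{gather*}
 (u,a,x,b,v)=(w_{-2},w_{-1},w_0,w_1,w_2),\qquad s=a+b,\qquad e=b-a\ge0,\\
 A=a+x+b=\tfrac12+\alpha,\qquad B=\nu-A,\qquad \gamma=\alpha+B=\tfrac12-c,\qquad t=(a-x)^++(b-x)^+ .
\end{gather*}
We have $u+v\le B$ and $Q\le A^2-2ab+2au+2bv+B^2$. Set
\[
 h(B)=(\tfrac14-B)(\tfrac12-B)\qquad\text{and}\qquad F=\tfrac58\alpha-\tfrac54\alpha^2-h(B).
\]
Substituting the bound for $Q$ and using $v^2\le vB$, we obtain
\begin{equation}\label{eq:T}
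 T_0-\tfrac34c-Q\ge F+\alpha(a+\tfrac b2)+\tfrac e4-\tfrac12(a^2+e^2)+v(\tfrac38-\tfrac B4-\tfrac32b)-2au .
\end{equation}
The same holds for $T_{-1}$ with $(a,u)$ and $(b,v)$ exchanged and $e$ replaced by $-e$.
It follows that the three quantities
\begin{align*}
 M_0&=\tfrac18-\alpha-\alpha^2+\tfrac12(s^2-e^2)-(s+e)B-B^2,\\
 M_1&=F+\tfrac34\alpha s-\tfrac18s^2-\tfrac58e^2-B\big(\tfrac78(s+e)+\tfrac B8-\tfrac3{16}\big)^++\tfrac34(\tfrac12+\alpha-s)c,\\
 M_2&=F+\tfrac12a(3\alpha-a)+\tfrac14e(1+2\alpha-2e)-B\max\{0,\ 2a-\tfrac32c,\ \tfrac32b+\tfrac B4-\tfrac38\}
\end{align*}
are negative. For $M_0$ this comes from $Q>3/8$, for $M_1$ from Lemma~\ref{lem:pairs}\,(iii), and for $M_2$ from Lemma~\ref{lem:pairs}\,(ii).

\subsection{Heavy indices}
We call an index \emph{heavy} if $A-t/2\ge(1+\nu)/3$ or, equivalently, $3t/2\le2\alpha-B$.

\begin{lemma}\label{lem:heavy}
If $c\ge0.19$, then no index is heavy.
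\end{lemma}

\begin{proof}
Suppose that $0$ is heavy. By Lemma~\ref{lem:c}, the point $(\alpha,B)$ lies in the quadrilateral
$0\le B\le2\alpha$, $0.18\le\gamma\le0.31$. From $3s\le2A+t$ and $a+2b\le A+t$ we get
\[
 s\le S:=\tfrac13+\tfrac{10}9\alpha-\tfrac29B\qquad\text{and}\qquad a+2b\le\tfrac12+\tfrac73\alpha-\tfrac23B .
\]

First let $e\le0.1$. The function $M_1+M_0/6$ decreases in $e$ and is concave in $s$. So we may put $e=0.1$ and $s\in\{0,S\}$.
The bracket $(\cdot)^+$ in $M_1$ vanishes for $s=0$ and is positive for $s=S$. In both cases we obtain a concave quadratic function of $(\alpha,B)$.
Indeed, up to rounding, the quadratic parts are $-2.17\alpha^2-0.75\alpha B-1.17B^2$ and $-0.55\alpha^2-1.39\alpha B-1.23B^2$.
The values at the corners are all positive, which is a contradiction:
\[
\begin{array}{c|cccc}
 (\alpha,B)&(0.06,0.12)&(0.31/3,0.62/3)&(0.18,0)&(0.31,0)\\\hline
 s=0&0.116&0.108&0.088&0.010\\
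 s=S&0.0016&0.004&0.020&0.051
\end{array}
\]

Now let $e\ge0.1$. Then $(a,b)$ lies in the triangle with corners $(0,0.1)$, $(0,b^*)$, and $(a^*,a^*+0.1)$, where
$b^*=\frac14+\frac76\alpha-\frac13B$ and $a^*=0.1+\frac79\gamma-B$.
In Lemma~\ref{lem:bip}\,(iii) we have $R=a+B\le0.1+\frac79\gamma$ and $Z\le B$. Completing squares, we get
\begin{align*}
 \beta-Q&\ge\tfrac3{32}-(\tfrac14-\gamma)^2-\tfrac12(R+\tfrac14-\gamma)^2-2RB\\
 &\ge\tfrac3{32}-(\tfrac14-\gamma)^2-\tfrac12(0.35-\tfrac29\gamma)^2-2B(0.1+\tfrac79\gamma).
\end{align*}
For $B\le0.07$ this concave function of $\gamma$ is positive at $0.18$ and at $0.31$. Hence $B\ge0.07$.

Since $M_2$ is concave in $(a,b)$, it suffices to consider the three corners of the triangle.
At $(0,0.1)$ the maximum in $M_2$ equals its first term, and at $(0,b^*)$ its last term. At $(a^*,a^*+0.1)$ we use
\begin{align*}
 B\max\{\dots\}&=\max\big\{0,\ B(\tfrac{55}{18}\gamma-0.55-2B),\ B(\tfrac76\gamma-0.075-\tfrac54B)\big\}\\
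 &\le\max\big\{\tfrac18(\tfrac{55}{18}\gamma-0.55)^2,\ \tfrac15(\tfrac76\gamma-0.075)^2\big\}\le0.0037+\tfrac18(\gamma-0.18),
\end{align*}
where the last step holds by convexity. This gives three lower bounds for $M_2$, with rounded quadratic parts
$-1.25\alpha^2-B^2$, $-1.35\alpha^2-1.53\alpha B-0.81B^2$, and $-0.39\alpha^2-0.16\alpha B-1.02B^2$.
So they are concave in $(\alpha,B)$, and the following values contradict $M_2<0$:
\[
\begin{array}{c|cccc}
 (\alpha,B)&(0.06,0.12)&(0.31/3,0.62/3)&(0.11,0.07)&(0.24,0.07)\\\hline
 (0,0.1)&0.006&0.063&0.0017&0.032\\
 (0,b^*)&0.013&0.057&0.009&0.031\\
 (a^*,a^*+0.1)&0.006&0.055&0.011&0.073
\end{array}
\]
This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:load}
Every index satisfies $A-t/2\le\frac89Q+\frac13\nu$.
\end{lemma}

\begin{proof}
An index violating this is heavy, so $\nu\ge0.81$. Put $A'=A-t/2$. Then $\nu-s\ge\nu-\frac23A'-\frac23t$,
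and the slope of $\varphi$ on $[0,\infty)$ lies between $0$ and $3/4$. Thus Lemma~\ref{lem:bip}\,(ii) and $Q<\frac98A'-\frac38\nu$ give
\[
 \beta-Q>\tfrac38(A'+\nu)-\tfrac34+\varphi(\nu-\tfrac23A').
\]
The right side is concave. It is at least $0.002$ at each corner of the region $0.81\le\nu\le1$, $(1+\nu)/3\le A'\le\nu$, a contradiction.
\end{proof}

\subsection{High peaks}
An index is a \emph{peak} if $x\ge b$. A peak is \emph{high} if $\alpha>\frac s2-\frac1{28}$ and, in case $s<\frac18$, also $\alpha>s^2$.

\begin{lemma}\label{lem:high}
No peak is high.
\end{lemma}

\begin{proof}
Suppose that $0$ is a high peak. Then $t=0$, $\alpha>0$, and $s<2\alpha+\frac1{14}$.

\emph{Case 1: $c\ge0.19$.} By Lemmas~\ref{lem:c} and~\ref{lem:heavy} we have $0.18\le\gamma\le0.31$ and $B>2\alpha$. So $\alpha\le0.31/3$.

If $e\le0.1$, we estimate the terms of $M_1$. We have $\frac12+\alpha-s\ge0.32$ and, by convexity,
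$0.24c-h(B)\ge0.24c-h(\frac23\gamma)\ge0.027$. Moreover, $\frac58\alpha-\frac54\alpha^2\ge0.49\alpha$ and
$\frac34\alpha s-\frac18s^2-\frac58e^2\ge-0.007$, while the term $B(\cdot)^+$ is at most $0.55\alpha+0.001$. Together this gives $M_1>0$.

If $e\ge0.1$, then $a+\frac e2<\alpha+\frac1{28}$ yields $\alpha\ge\frac1{70}$ and $a\le\alpha\le\frac34c$.
Also $e\le b\le2\alpha+\frac1{14}<0.28$. Consequently,
\[
 M_2\ge0.02+0.675\alpha-1.25\alpha^2-h(B)-B\big(3\alpha+\tfrac B4-\tfrac{15}{56}\big)^+ .
\]
The right side increases in $B$ for $B\le0.31-\alpha$. For $\frac1{70}\le\alpha\le0.06$ we put $B=0.18-\alpha$ and get
$0.285\alpha-2.25\alpha^2-0.0024>0$. For $\alpha\ge0.06$ we put $B=2\alpha$ and get a concave function with values $0.006$ and $0.044$
at $\alpha=0.06$ and $\alpha=0.31/3$. So $M_2>0$.

\emph{Case 2: $c\le0.19$.} We average~\eqref{eq:T} and its counterpart for $T_{-1}$ with the weights $b/s$ and $a/s$.
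By Lemma~\ref{lem:pairs}\,(ii),
\begin{equation}\label{eq:mix}
 0>F+\tfrac12\alpha s+J-BY,
\end{equation}
where, with $\kappa=\frac38-\frac B4\ge\frac14+\frac\alpha4$,
\[
 J=\frac{ab}s\Big(\alpha-\frac s2\Big)+\frac{e^2}{4s}(1-2s)\qquad\text{and}\qquad
 Y=\max_{0\le\lambda\le1}\Big(\lambda(2s-\kappa)-\frac{\lambda^2s}2\Big).
\]
We claim $Y\le\frac65(s-\frac18)^+$. For $s\le\kappa$ we have $Y\le\frac12(2s-\kappa)^+$, which suffices.
For $s\ge\kappa$ we have $Y=\frac32s-\kappa$, and $\kappa\ge0.3s+0.15$ follows from $\alpha\ge\max\{\frac s2-\frac1{28},\frac32s-\frac12\}$.

Suppose first that $s<\frac18$. Then $Y=0$ and $J\ge-s^2/8$. On the polygon $\alpha\ge0$, $B\ge\frac19$, $0.31\le\gamma\le0.5$
the concave function $F$ is non-negative, as it is so at the corners. For $B\ge\frac19$ this contradicts~\eqref{eq:mix}, unless $\alpha<s/4$.
But then $\frac14\le B\le\frac12$, and $F\ge\alpha/2\ge s^2/2$ contradicts~\eqref{eq:mix} as well.
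For $B<\frac19$ we have $\alpha\ge0.19$ and $\nu-s\ge0.685$, and Lemma~\ref{lem:bip}\,(ii) gives
\[
 \beta-Q\ge\alpha(\tfrac12-\alpha)+\varphi(0.685)-\tfrac14-2sB-B^2\ge0.029-0.06B-B^2>0 .
\]

Now let $s\ge\frac18$. Then $J\ge-s/112$. For $s\le\frac12$ this follows from $ab\le s^2/4$.
For $s>\frac12$ the inequalities $s+b\le A\le1$ give $\alpha-\frac s2\ge\frac e2$ and $s-e\ge4s-2$, so that even $J\ge0$.
Next we apply Lemma~\ref{lem:bip}\,(iii) with $R=a+B$. Here $\frac32\nu-\frac34-R=\frac\gamma2+\alpha-a\ge0$.
Hence $a+5B>\frac12$, and so $B\ge(1-s)/10$.

For fixed $s$, the lower bound $F+\frac12\alpha s-\frac s{112}-\frac65B(s-\frac18)$ for the right side of~\eqref{eq:mix} is concave in $(\alpha,B)$.
It suffices to evaluate it at the four points where the lines $\alpha=\frac s2-\frac1{28}$ and $B=\frac{1-s}{10}$ meet the lines $\gamma=0.5$ and $\gamma=0.31$.
There it is at least
\[
\begin{array}{c|cc}
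 &\gamma=0.5&\gamma=0.31\\\hline
 \alpha=\frac s2-\frac1{28}&1.15\alpha^2-0.3715\alpha+0.0315&1.15\alpha^2-0.2955\alpha+0.0306\\[2pt]
 B=\frac{1-s}{10}&0.1475s^2-0.0365s+0.005&0.1475s^2-0.084s+0.0311
\end{array}
\]
All four polynomials have negative discriminant, contrary to~\eqref{eq:mix}.
\end{proof}

\section{Proof of the main result}

We combine Lemmas~\ref{lem:load} and~\ref{lem:high} with an averaging inequality, whose proof is given afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show $\tf(G)\le\mc(G)+n$ for all graphs satisfying the degree condition.
Indeed, blowing up every vertex of $G$ to $m$ vertices preserves this condition. It multiplies $\tf$ by at least $m^2$,
and it multiplies $\mc$ by exactly $m^2$, because some maximum cut splits no class. Then we let $m\to\infty$.

Among all sets $W\subseteq V(G)$ and triangle-free spanning subgraphs $H_0$ of $G[W]$, choose a pair maximising
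\[
 e(H_0)-\tfrac16|W|(|W|+1),
\]
and subject to this let $W$ be as small as possible. Deleting a vertex shows that all degrees in $H_0$ exceed $|W|/3$.
Adding a vertex shows that no vertex outside $W$ has more than $(|W|+1)/3$ neighbours in an independent set of $H_0$.
Comparing with a largest triangle-free subgraph of $G$ gives $\tf(G)\le e(H_0)+(n^2-|W|^2+n)/6$.

Let $H$ be an edge-maximal triangle-free graph on $W$ containing $H_0$, and let $G'=G\cup H$.
Then $\mc(G)\ge\mc(G')-e(H)+e(H_0)$. So it remains to prove
\begin{equation}\label{eq:goal}
 \mc(G')\ge e(H)+\tfrac16(n^2-|W|^2)-\tfrac5{18}n .
\end{equation}
Since $\mc(G')\ge3n^2/16$, this holds if $e(H)\le\frac3{16}|W|^2$. By Mantel's theorem it also holds if $|W|\le n/2$.
By Theorem~\ref{thm:BT} and Lemma~\ref{lem:vega}, we may thus assume that $|W|>n/2$ and that $H$ is a blow-up of some $\Gamma_i$.
If $i=1$, then~\eqref{eq:bip}, applied to the two classes of $H$, gives~\eqref{eq:goal}.

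Otherwise $H$ is a core of $G'$, and by~\eqref{eq:coord} the inequality~\eqref{eq:goal} says $\beta\ge Q$.
Suppose that it fails. Then the results of Section~\ref{sec:forb} apply. In particular, no peak is high.

\begin{claim}\label{claim:avg}
There are reals $\pi'_j\ge0$ with $\sum_j\pi'_j=\nu$ and $\sum_j\pi'_jT_j\ge Q$ such that for every $k$ the sum $\pi'_{k-1}+\pi'_k$
is at most the value of $A-t/2$ at $k$.
\end{claim}

We apply Lemma~\ref{lem:pairs}\,(i) to $\pi'/\nu$. With Lemma~\ref{lem:load} we arrive at the contradiction
\[
 \beta\ge\frac Q\nu+\frac38c-\frac{9c}{8\nu}\Big(\frac89Q+\frac\nu3\Big)=Q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:avg}]
Since no peak is high, every peak satisfies $\alpha\le s/2$, that is, $2x+s\le1$. In particular, all weights are at most $1/2$.
Order the indices by their weights, breaking ties arbitrarily, and call an index a \emph{summit} if it comes after both of its neighbours in $\ZZ_N$.
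Every summit is a peak.

\emph{The initial distribution.} Put
\[
 m_j=\min\{w_j,w_{j+1}\}\qquad\text{and}\qquad\pi_j=m_j+\tfrac12(\sigma_{j-1}^++\sigma_{j+1}^-).
\]
Then $\sum_j\pi_j=\nu$. At any index, labelled $0$ as before, we have
\begin{equation}\label{eq:load}
 \pi_{-1}+\pi_0=A-\tfrac12(t+m_{-2}+m_1).
\end{equation}
Observe that $2\pi_j=w_j+w_{j+1}+\theta_j-\theta_{j+1}$ with $\theta_j=\sigma_{j-1}^+-\sigma_j^-$. Summation by parts gives
\begin{align}
 16\Big(\sum_j\pi_jK_j-Q\Big)
 &=\sum_j\big(-2\sigma_j^2-6\sigma_j\sigma_{j+1}+3\theta_j(\sigma_{j-2}+3\sigma_{j-1}+3\sigma_j+\sigma_{j+1})\big)\notag\\
 &=\sum_j\big(7\sigma_j^2+6\sigma_j^+\sigma_{j+1}^++6\sigma_j^-\sigma_{j+1}^-+3\sigma_j^+\sigma_{j+2}^++3\sigma_j^-\sigma_{j+2}^-\big)\label{eq:id}\\
 &\qquad-\sum_j\big(12\sigma_j^+\sigma_{j+1}^-+6\sigma_j^+\sigma_{j+2}^-\big).\notag
\end{align}
Replacing $K_j$ by $T_j$ lowers this by $4\sum_j(\pi_{j-1}+\pi_{j+1})\sigma_j^2$.

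\emph{Shifting towards the summits.} At a summit, labelled $0$, put $p=\sigma_{-1}$, $q=-\sigma_0$, and $r=\min\{p,q\}$.
We move the amount $\frac56m_1r$ from $\pi_1$ to $\pi_0$ and the amount $\frac56m_{-2}r$ from $\pi_{-2}$ to $\pi_{-1}$.
Let $\pi'$ be the result of doing this at all summits. Since $r\le1/2$, we have $\pi'_j\ge0$.
The sum $\pi_{k-1}+\pi_k$ grows only if $k$ is a summit, and by~\eqref{eq:load} it stays below $A-t/2$.
It remains to show that $D=16(\sum_j\pi'_jT_j-Q)$ is non-negative.

We analyse the first move without assuming an order between $p$ and $q$; the second move is its mirror image.
With $\tau=\frac56m_1r$, its contribution to $D$ is
\[
 16\tau(T_0-T_1)\ge\tau\big(6(3q-p)-4(p^2-q^2)\big)-\tau\big(18\sigma_1+4\sigma_1^2+6\sigma_2\big).
\]
We claim that
\begin{equation}\label{eq:side}
 \tau\big(18\sigma_1+4\sigma_1^2+6\sigma_2\big)\le(3-2\sigma_1^+)p\sigma_1^+-13m_1r\sigma_1^-+\tfrac{25}8m_1r^2+2m_1(\sigma_2^+)^2 .
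\end{equation}
The last two terms are together at least $6\tau\sigma_2^+$. This settles the case $\sigma_1\le0$, as $\sigma_1^-\le1/2$.
If $\sigma_1>0$, then $m_1=w_1$, and summing $w_{-1},\dots,w_3$ gives $4w_1+2q-p+\sigma_1+w_3\le1$. Hence
\[
 4w_1r\le p(1-\sigma_1-w_3).
\]
For $p\le2q$ this is immediate, and for $p>2q$ it follows from $r<p/2$ and $3w_1+\sigma_1+w_3\le1$.
If $w_3\ge w_1$, we infer $\tau\le p(1-\sigma_1)/6$, and so $\tau(18+4\sigma_1)\le p(3-2\sigma_1)$.
If $w_3<w_1$, then $\sigma_2<-\sigma_1$, and $\tau\le p(1-\sigma_1)/4$ gives $\tau(12+4\sigma_1)\le p(3-2\sigma_1)$. This proves~\eqref{eq:side}.

\emph{Collecting terms.} The term $3\sigma_j^+\sigma_{j+2}^+$ of~\eqref{eq:id} pays for two losses.
One is $(3-2\sigma_{j+2}^+)\sigma_j^+\sigma_{j+2}^+$, which occurs in~\eqref{eq:side} if $j+1$ is a summit.
The other is the part $2\sigma_j^+(\sigma_{j+2}^+)^2$ of $4\pi_{j+1}\sigma_{j+2}^2$ if $j+3$ is a summit.
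The terms $3\sigma_j^-\sigma_{j+2}^-$ are used symmetrically.

To the summit $0$ we assign the slopes $p$, $q$, $p'=\sigma_{-2}^+$, and $q'=\sigma_1^-$, together with all products among them in~\eqref{eq:id}.
No non-zero slope is assigned twice, and every negative product in~\eqref{eq:id} is assigned to a summit.
The square of an unassigned slope has coefficient at least $7-4-1>0$.

Now orient the summit so that $a\le b$. Then $q=r$ and $p=r+e$. Suppose $q'>0$.
From its coefficient $7$, the square $q'^2$ loses $4(\pi_0+\pi_2)$. If the index $4$ is a summit, it loses another $2m_2$ by~\eqref{eq:side},
but then $\sigma_3^-=0$. In either case the total loss is at most
\[
 4b+2p+2q'+4v+2w_3\le2\nu+4e\le2+4e .
\]
Symmetrically, $p'^2$ loses at most $2-4e$.

Put $\ell=m_{-2}=a-p'$, $\ell'=m_1=b-q'$, $d=q'-p'$, and $\chi=5+\frac{10}3(p+q)\le\frac{25}3$.
The square $p^2$ still loses $4\pi_0+4\ell$, and at most $2\ell$ more by~\eqref{eq:side}. Likewise, $q^2$ loses at most $4\pi_{-1}+6\ell'$.
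Altogether, the summit contributes at least $D_1+D_2$ to $D$, where
\begin{align*}
 D_1&=p^2+q^2+6e^2-6ed+(5-4e)(p'^2+q'^2)-4\pi_0p^2-4\pi_{-1}q^2,\\
 D_2&=\ell'\big(\tfrac78r^2-\chi re+13rq'\big)+\ell\big(\tfrac78r^2+(\chi-2)re-6e^2\big).
\end{align*}

\emph{The contribution of a summit.} Let $z=p'+q'=s-\ell-\ell'$ and $\Omega=2(p^2+q^2)=(p+q)^2+e^2$. By~\eqref{eq:load},
\[
 4\pi_0p^2+4\pi_{-1}q^2-p^2-q^2=\big(\alpha-\tfrac{s-z}2\big)\Omega+(p+q)e(3e+d).
\]
As the summit is not high, we have $(\alpha-\frac{s-z}2)\Omega\le z^2$. To see this, note that $p+q=1+2\alpha-3s$ and $e\le s$.
If $s<\frac18$ and $\alpha\le s^2$, then $\alpha-\frac{s-z}2\le z^2$ and $\Omega\le1$.
Otherwise $\alpha-\frac{s-z}2\le\frac z2-\frac1{28}$ and $0\le p+q\le\frac{13}{14}-2s$, and we may assume $s\ge z>\frac1{14}$.
For $s\ge0.1$ we get $\Omega\le\frac47$, and $\frac47(\frac z2-\frac1{28})\le z^2$ always holds.
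For $s<0.1$ we get $\Omega\le0.7$, and $0.7(\frac z2-\frac1{28})\le z^2$ holds for $z\le0.1$.

Put $\zeta=1-2r-3e$. The inequality $2x+s\le1$ says $\zeta\ge4a$. In particular, $e\le\frac13$.
Since $z^2=d^2+4p'q'$, we have $(5-4e)(p'^2+q'^2)-z^2\ge(4-4e)d^2$.
In $D_2$ we use $\ell'-\ell=e-d$, the bound $\frac74r^2-2re\ge-\frac47e^2$, and $\frac{46}7\ell\le\frac53\zeta$.
With $p+q=1-2e-\zeta$ we obtain $D_1+D_2\ge E$, where
\[
 E=(3+6e+\tfrac43\zeta)e^2-(7-2e-\zeta)ed+(4-4e)d^2+(e-d)^+\big(\tfrac78r^2-\tfrac{25}3re+13rd^+\big).
\]
If $d\ge e$, then $e\le\frac13$ gives
\[
 E\ge(4-4e)(d-e)^2+(1-6e)e(d-e)+4e^3\ge\tfrac83(d-e)^2-3e^2(d-e)+4e^3\ge0 .
\]
For $d<e$ consider the affine function $L(d)=(\frac{13}3-11r)e+\frac78r^2+(13r-4)d$. Clearly $L(e)\ge0$.
Also $L(0)\ge0$. This is obvious for $r\le\frac{13}{33}$. Otherwise $e\le\frac7{99}$, and so
$L(0)\ge\frac78(\frac{13}{33})^2-\frac76\cdot\frac7{99}>0$.
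If $0\le d<e$, then $E\ge(e-d)L(d)\ge0$. If $d<0$, then $E\ge eL(0)+|d|e(6-\frac{25}3r)\ge0$.

So every summit contributes a non-negative amount, and $D\ge0$.
\end{proof}

\section{Concluding remarks}

\subsection*{The extremal configuration}
A spanning balanced blow-up of $C_5$ corresponds to $N=5$, $c=0$, and $w_j=1/5$ for all $j$. In this case $T_j=Q=3/5$,
so the cuts of Lemma~\ref{lem:pairs} only just reach the required size. This is the configuration behind the lower bound in Theorem~\ref{thm:BKS}.

\subsection*{Open questions}
Theorem~\ref{thm:main} provides one largest triangle-free subgraph which is bipartite. The proof does not show that all of them are,
since we change the subgraph and blow up the host graph. It would be interesting to know whether $\delta(G)\ge3n/4+O(1)$
already implies this stronger conclusion.

One may also ask which minimum degree forces some largest $K_{r+1}$-free subgraph to be $r$-partite.
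Alon, Shapira, and Sudakov~\cite{ASS} showed that minimum degree $(1-\varepsilon_r)n$ suffices for some $\varepsilon_r>0$ and large $n$.
We do not know the optimal constant for any $r\ge3$.

\end{document}
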